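# Exact eigenfunction statistics in finite photonic crystal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eigenfunction amplitudes on waveguide graphs are usually compared with Gaussian laws, although the graphs that are simulated or built are small and deviate from those laws. We derive the exact joint probability density of all bond amplitudes on a finite, lossless, reciprocal graph with independent bond phases. The formula allows any number of cycles, generic or ideal junctions of any valency, and dispersion. It is a finite sum of determinants whose entries are found one junction at a time. We then consider simple bridgeless networks of three-port junctions and bends, such as the tetrahedral photonic crystal graph. The probability that a bond amplitude is below $\epsilon$ is at most $\epsilon^{2-o(1)}$, and the exponent 2 is attained for ideal T-junctions. A real Gaussian amplitude would give the exponent 1.

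## I. Introduction

Graphs are a standard model of wave chaos [1,2]. They have been realized with coaxial cables [3], metallic waveguides [4] and silicon photonic circuits [5]. Ma, Antonsen and Anlage [6] proposed graphs of photonic crystal (PC) defect waveguides, in which both bends and T-junctions scatter. Their simulated tetrahedral graphs have mode spacings close to those of the Gaussian orthogonal ensemble. The eigenfunctions agree less well with the reference laws. In particular, small bond amplitudes are rarer than a Gaussian predicts, and the cause was left open.

Existing theory does not supply the right curve for such a graph. The random wave model [7] and the field theory of Gnutzmann, Keating and Piotet [8] describe large graphs. Keating, Marklof and Winn [9] obtained the amplitude distribution rigorously for large star graphs.

The closest results for a fixed graph come from the torus method of Barra and Gaspard [10,11]. Colin de Verdière [12] identified the bond intensities with the Gauss map of the secular surface, so that their distribution is the image of the Barra–Gaspard measure. He also found its support for the three-bond star. Recent work classifies the intensity profiles attainable on stars [13]. To our knowledge, the distribution itself has remained implicit for a general graph.

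Here we compute it. The usual approach fixes the bond phases and solves a global problem for the amplitudes. We fix the amplitudes and solve for the phases, a problem that separates into one small problem per junction. This gives the full joint density (Theorem 1), from which we obtain the small-amplitude law (Theorem 2). Related power laws are known for scars [14] and for narrow resonances of open graphs [15].

Section II defines the model. Section III derives the density and evaluates it for PC junctions. Section IV treats small amplitudes, and Section V concludes. Two lemmas are proved in the appendices.

## II. Photonic crystal graph model

We use the single-mode network description of a PC graph. The graph is connected, with $V$ junctions and $B$ bonds, and no bond joins a junction to itself. Bond $e$ has length $\ell_e$ and propagation phase $\theta_e$, and $L=\sum_e\ell_e$. Junction $v$ has $d_v$ ports and a symmetric unitary scattering matrix $S_v$. A reflecting bend is a two-port junction, and a reflectionless bend is part of a bond.

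Each junction is assumed to be of one of two types.

* *Generic.* No principal minor of $S_v$ vanishes, and no ordering of the ports makes $S_v$ block diagonal. For $d_v\le3$, unitarity makes this equivalent to $S_v$ having no zero entry.
* *Ideal (Kirchhoff).* $(S_v)_{ee'}=2/d_v-\delta_{ee'}$ with $d_v\ge3$. For odd $d_v$ this junction is also generic. If an ideal junction of even valency occurs, we exclude parallel bonds.

Let $a\in\mathbb C^{2B}$ list the incoming waves, let $S=\bigoplus_vS_v$, and let $T(\theta)$ carry outgoing waves along the bonds. A mode satisfies $Ua=a$, where $U=T(\theta)S$. The *secular surface* $Z$ is the set of $\theta$ in the $B$-torus for which a mode exists.

Time reversal, $a\mapsto\overline{Sa}$, is an antilinear involution of the space of modes. We may therefore take the wave at each junction in the real $d_v$-dimensional space
$$W_v=\{a_v\in\mathbb C^{d_v}:S_va_v=\bar a_v\}.$$
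Write $\phi_{v,e}=\arg a_{v,e}$. The equation on the bond $e=uv$ is $a_{v,e}=e^{i\theta_e}\bar a_{u,e}$, that is,
$$|a_{u,e}|=|a_{v,e}|=:A_e,\qquad \theta_e=\phi_{u,e}+\phi_{v,e}\quad\text{if }A_e\ne0. \tag{1}$$
As in Refs. [6,7], we normalize by $\sum_e\ell_eA_e^2=L$. We set $I_e=A_e^2$ and $p_e=\ell_eI_e/L$, so that $\sum_ep_e=1$.

A vector in $W_v$ is *regular* if its components are nonzero and their moduli are local coordinates on $W_v$. A point of $Z$ is *good* if its mode is unique up to scale and regular at every junction.

**Lemma 1.** *The points of $Z$ that are not good form a set of dimension at most $B-2$.*

The proof is in Appendix A. At a good point, the eigenphase $\mu$ of $U$ that passes through zero obeys
$$d\mu=\sum_eI_e\,d\theta_e\Big/\sum_eI_e. \tag{2}$$
Hence $Z$ is smooth there, with normal vector $(I_e)$.

For a bond $c$ and a function $F$ of the mode, define
$$N_c(F)=\frac1{(2\pi)^B}\int\prod_{e\ne c}d\theta_e\sum_{\theta_c:\ \theta\in Z}F .$$
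Over one period of $\theta_c$ the eigenphases are nondecreasing and their sum grows by $4\pi$. By Lemma 1, almost every such circle therefore meets $Z$ at exactly two points, both good. Thus $N_c(1)=1/\pi$, and
$$\langle F\rangle=\frac\pi L\sum_c\ell_cN_c(F) \tag{3}$$
is a probability average.

Equation (3) is the Barra–Gaspard average [10–12]. If the $S_v$ are constant and $\theta_e=k\ell_e$ with rationally independent lengths, it equals the limiting average of any continuous $F(p)$ over the spectrum. Indeed, the line $k\ell$ equidistributes on the torus, so it crosses each good patch of $Z$ at a rate equal to the flux of $\ell$ through that patch. The total flux $L/\pi$ equals the density of all modes, so the remaining points contribute nothing.

## III. Eigenfunction amplitude analysis

Fix positive amplitudes $A$. A *pattern* at $v$ is a pair $\pm a_v\in W_v$ with the prescribed moduli. By Sard's theorem and compactness, for almost every $A$ each junction has finitely many patterns, all regular. A *branch* is a choice of one pattern at every junction.

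For a regular pattern, put
$$\Phi=\operatorname{diag}(e^{i\phi_{v,e}}),\qquad \hat S=\Phi S_v\Phi,\qquad K_v=i(\hat S-1)(\hat S+1)^{-1}. \tag{4}$$
To interpret $K_v$, write a variation as $da_v=\Phi(x+iy)$, with $x_e=dA_e$ and $y_e=A_e\,d\phi_{v,e}$. It lies in $W_v$ exactly when $\hat S(x+iy)=x-iy$. A symmetric unitary matrix has a real eigenbasis, so regularity means that $-1$ is not an eigenvalue of $\hat S$. Solving for $y$ gives
$$A_e\,d\phi_{v,e}=(K_v\,dA)_e. \tag{5}$$
The matrix $K_v$ is real and symmetric. It annihilates the local amplitude vector, because $\hat S$ fixes that vector.

Extend each $K_v$ by zeros to a $B\times B$ matrix, and set $K=\sum_vK_v$. Let $K^{(c)}$ be $K$ with row and column $c$ deleted. Since $KA=0$, the adjugate of $K$ is a multiple of $AA^T$. Therefore
$$D=\det K^{(c)}/A_c^2$$
does not depend on $c$.

**Theorem 1.** *Under the average (3), the vector $p$ has a density with respect to $dp_1\cdots dp_{B-1}$, given by*
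$$\boxed{\;P(p)=\frac{2^{V-2B}\,\pi^{1-B}}{p_1p_2\cdots p_B}\sum_{\rm branches}|D|\;} \tag{6}$$
*where the branches are taken at $A_e=\sqrt{Lp_e/\ell_e}$.*

*Proof.* By Lemma 1, only good points contribute to $N_c$. Each good point determines an amplitude vector up to scale, a branch, and a sign at each junction up to an overall sign. Conversely, such data determine a point of $Z$ through (1). There are $2^{V-1}$ choices of signs, and they all give the same $K$.

Hold $A_c$ fixed. Equations (1) and (5) give
$$d\theta_e=\sum_{e'\ne c}A_e^{-1}K_{ee'}A_{e'}\,d\ln A_{e'} .$$
The Jacobian of $(\theta_e)_{e\ne c}$ with respect to $(\ln A_e)_{e\ne c}$ is thus $\det K^{(c)}=A_c^2D$. The area formula yields
$$N_c(F)=\frac{2^{V-1}}{(2\pi)^B}\int\sum_{\rm branches}F\,A_c^2\,|D|\prod_{e\ne c}d\ln\frac{A_e}{A_c}. \tag{7}$$
Data that map to points that are not good contribute zero to (7), since their image in the $B-1$ phases has measure zero.

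On the simplex,
$$\prod_{e\ne c}d\ln\frac{A_e}{A_c}=2^{1-B}\,\frac{dp_1\cdots dp_{B-1}}{p_1\cdots p_B}.$$
Inserting (7) into (3) and using $\sum_c\ell_cA_c^2=L$ gives (6). ∎

For a nondispersive graph, (2) gives $\partial k/\partial\ell_e=-kI_e/L$. Equation (6) therefore also gives the joint law of the scaled level velocities.

*Dispersive graphs.* Let $S_v(\omega)$ and the wavenumbers $k_e(\omega)$ be analytic on a frequency interval where our junction assumptions hold. Consider the ensemble $\theta_e=k_e(\omega)\ell_e+\xi_e$, with independent uniform offsets $\xi_e$. The mean number of modes per unit frequency and per unit volume in $p$ is
$$\frac{2^{V-2B}\pi^{-B}}{p_1\cdots p_B}\sum_{\rm branches}|\tau D|,\qquad \tau=\sum_e\ell_ek_e'I_e-\frac i2\sum_va_v^\dagger S_v^\dagger S_v'a_v , \tag{8}$$
where a prime denotes $d/d\omega$.

To see this, note that the offsets for which some frequency gives a point that is not good form a set of dimension at most $B-1$. At a good point, first-order perturbation theory gives $\partial_\omega\mu=\tau/\sum_eI_e$. Along a mode with the other offsets fixed, (2) then gives $|d\xi_c/d\omega|=|\tau|/I_c$. Changing variable from $\xi_c$ to $\omega$ gives $N_c(F|\tau|/I_c)$, and (7) gives (8). No long-bond limit is involved.

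*Bends and T-junctions.* The change $S_v\to ES_vE$, with $E$ diagonal and unitary, affects neither the amplitudes nor $K_v$. Such a change brings every generic two- or three-port to the classical equivalent-circuit form [16]
$$S_v=\frac{2ww^T}{1+i\alpha}-1,\qquad w_e>0,\quad|w|=1,\quad\alpha\in\mathbb R \tag{9}$$
(see Appendix B). Ideal junctions also have this form.

The space $W_v$ then consists of the vectors $a_e=w_ef+ig_e$ with real $f,g$ and $w\cdot g=\alpha f$. The patterns are found from one scalar equation,
$$\sum_ew_eg_e=\alpha f,\qquad g_e=\pm\sqrt{I_e-w_e^2f^2}.$$
Differentiating this equation and $\phi_e=\arg a_e$ gives
$$(K_v)_{ee'}=\delta_{ee'}\frac{w_ef}{g_e}-\frac{w_eA_e\,w_{e'}A_{e'}}{g_eg_{e'}\big(\alpha+f\sum_jw_j^3/g_j\big)}. \tag{10}$$
The matrix $(A_eK_{ee'}A_{e'})$ has zero row sums. By the matrix-tree theorem, $D=\mathcal T/\prod_eI_e$. Here $\mathcal T$ is the spanning-tree polynomial of the line graph, with weights $c_{ee'}=-A_eA_{e'}K_{ee'}$.

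*Ideal T-junctions.* In this case the scalar equation can be solved explicitly. Put
$$R=\Big[\tfrac12\sum_{e<e'}(I_e-I_{e'})^2\Big]^{1/2},\qquad\psi=f/\sqrt3 .$$
From $I_e=\psi^2+g_e^2$ and $\sum_eg_e=0$ we get $|g|^2=2R$ and $3\psi^2=I_1+I_2+I_3-2R$. For almost all amplitudes there are two patterns if $A_1,A_2,A_3$ are the sides of a triangle, and none otherwise. The two patterns give the weights
$$c_{12}=\sigma\,\frac{I_1I_2\,g_3}{\psi R}\quad\text{and cyclically},\qquad\sigma=\pm1 .$$
For the tetrahedron with ideal junctions and reflectionless bends, (6) becomes
$$P(p)=\frac{1}{256\,\pi^5\prod_ep_eI_e}\sum_{\sigma\in\{\pm1\}^4}|\mathcal T_\sigma| \tag{11}$$
on the region where all four triangles exist.

A single ideal T-junction has $\mathcal T=c_{12}c_{13}+c_{12}c_{23}+c_{13}c_{23}=-I_1I_2I_3/R$. For a tree made of $n$ such junctions and reflecting ends, $\mathcal T$ is the product of these factors. Where all $n$ triangles exist,
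$$P(p)=\frac{\prod_{e\ \rm internal}I_e}{(2\pi^2)^n\prod_vR_v\prod_ep_e}. \tag{12}$$

As a check, take $n=1$ and let the lengths tend to a common value. With $I_e=1+\rho\cos(\chi+2\pi e/3)$, integration over $\chi$ leaves the density
$$\frac{\sqrt3}{\pi(1-\rho^2/4)\sqrt{1-\rho^2}},\qquad0<\rho<1 .$$
It integrates to 1, and its support agrees with Ref. [12]. The mean inverse participation ratio is $\langle1+\rho^2/2\rangle=3-\sqrt3$.

## IV. Small-amplitude analysis

We now consider the type of graph simulated in Ref. [6]. Take a connected simple cubic graph without bridges, such as the tetrahedron. Place generic three-ports at its vertices and any number of generic bends along its edges. We call these subdivided edges *links*. Constants below may depend on the network.

**Theorem 2.** *For every bond $b$ and every $\delta>0$,*
$$\Pr(A_b<\epsilon)\le C_\delta\,\epsilon^{2-\delta}\qquad(0<\epsilon<1). \tag{13}$$
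*If the link containing $b$ ends at two ideal T-junctions, then also $\Pr(A_b<\epsilon)\ge c\,\epsilon^2$ for small $\epsilon$, with $c>0$.*

The hypotheses on the graph matter. By (12), the three-bond star has $\Pr(A_b<\epsilon)\asymp\epsilon$. Equation (6) gives the same density for two ideal T-junctions joined by three parallel bonds.

The proof uses estimates at a single junction. Put $t_e=\ln A_e$ and
$$h_v=\sum_{\rm patterns}\sqrt{\det(1+K_v^2)} .$$
This is a scale-invariant function of the amplitudes at $v$. A *box* is a product of intervals $\hat A_e\le A_e<2\hat A_e$. We write $\epsilon_v$ for the ratio of the smallest to the largest $\hat A_e$ at $v$.

**Lemma 2.** *At a generic two- or three-port, the two largest amplitudes of any pattern have bounded ratio. Moreover, on every box:*

*(a) $\int h_v^q\prod_{e\ni v}dt_e\le C_q\,\epsilon_v$ for $1\le q<2$.*

*(b) If $\epsilon_v$ is sufficiently small and port 3 has the smallest amplitude, then $\int h_v\,dt_1\le C\epsilon_v$ and $\int h_v\,dt_2\le C\epsilon_v$ almost everywhere.*

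The proof is in Appendix B.

*Proof of the upper bound.*

*Step 1: reduction to boxes.* Choose $c$ with the largest amplitude, so that $A_c\ge1$. Expand $\det K^{(c)}$ into products of minors of the $K_v$. Every minor of $K_v$ is at most $\sqrt{\det(1+K_v^2)}$ in modulus, so
$$\sum_{\rm branches}|D|\le C\prod_vh_v .$$
By scale invariance, we may drop the normalization of $A$ and integrate $\prod_vh_v\prod_edt_e$ over $1\le\max A<2$. On the event in (13), $\min A<\epsilon\max A$.

Consider the event that $\min A<\eta\max A$ or that some $h_v>1/\eta$. By Theorem 1 its probability tends to zero with $\eta$. That probability is comparable to the sum of the volumes of the projections of the event onto the tori $(\theta_e)_{e\ne c}$. These projections form bounded subanalytic families. The volume of such a family is either zero for small $\eta$ or asymptotic to $C\eta^r|\ln\eta|^m$, with $m$ a nonnegative integer [17]. The probability is therefore $O(\eta^\kappa)$ for some $\kappa>0$.

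Take $\eta=\epsilon^{2/\kappa}$ and discard this event. There remain $O((1+|\ln\epsilon|)^B)$ dyadic boxes, on which we may replace $h_v$ by $\tilde h_v=h_v\mathbf 1(h_v\le1/\eta)$. Fix one such box that meets the support. Lemma 2(a) gives $\|\tilde h_v\|_2^2\le C_q\eta^{q-2}\epsilon_v$. Taking $q$ close to 2, we obtain for any $\delta'>0$
$$\|\tilde h_v\|_2\le C\epsilon^{-\delta'}\epsilon_v^{1/2}. \tag{14}$$

*Step 2: an operator bound.* Order the junctions. Regard $\tilde h_v$ as an integral operator from $L^2$ of its bonds to earlier junctions into $L^2$ of its bonds to later junctions. Integrating out the junctions in order gives
$$\int_{\rm box}\prod_v\tilde h_v\prod_edt_e\le\prod_v\|\tilde h_v\|_{\rm op}. \tag{15}$$
Each operator norm is at most the $L^2$ norm in (14).

Let $C_0\ge2$ bound the ratio of the two largest $\hat A_e$ at every junction. Fix $\epsilon_0<C_0^{-B-1}$ small enough for Lemma 2(b). Call a three-port *weak* if $\epsilon_v<\epsilon_0$. Its smallest port is its *side* port, and the other two are its *main* ports.

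Suppose one main port leads to an earlier junction and the other to a later one. Lemma 2(b) and the Schur test, applied at each fixed $t_3$, then improve the bound to
$$\|\tilde h_v\|_{\rm op}\le C\epsilon_v. \tag{16}$$

*Step 3: choice of the order.* Join bonds into maximal chains through bends and through the main ports of weak junctions. Along a chain, $\hat A_e$ varies by at most a factor $C_0^B$. A chain that ends at a side port therefore has a smaller maximum than the chain passing through that junction.

Call a chain *cyclic* if it is closed or if both its ends lie at one junction. In the second case that junction is not weak. Because the cubic graph is simple, a cyclic chain contains at least three three-ports, and at most one of them is not weak. Mark two of them: first the one that is not weak, if there is one, and then the weak ones with the largest side amplitudes. The marks cut the chain into two arcs.

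Place all marked junctions and all three-ports that are not weak in any order. Then treat the chains in decreasing order of their maxima. When a chain or arc is reached, its two ends are distinct and already placed. Insert its interior junctions between the ends, in their order along the chain.

Every unmarked weak junction now satisfies (16). Hence (15) is at most
$$C\epsilon^{-V\delta'}\prod_{v\ \rm weak}\epsilon_v^{\gamma_v},\qquad\gamma_v=\begin{cases}1&v\text{ unmarked},\\1/2&v\text{ marked}.\end{cases} \tag{17}$$

*Step 4: the exponent.* Take a level $\lambda$ between $\min\hat A$ and $\max\hat A$ that differs from every $\hat A_e$ by more than a factor $1/\epsilon_0$. The excluded values of $\ln\lambda$ have bounded total length. Call a bond high or low according to whether $\hat A_e$ is above or below $\lambda$.

Let $M(\lambda)$ be the set of junctions that meet both kinds of bond. Each of them is weak, with high main ports and a low side port. We claim that
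$$\sum_{v\in M(\lambda)}\gamma_v\ge2. \tag{18}$$

A bridgeless cubic graph is 2-connected, so a high bond and a low bond lie on a common cycle. Thus $|M|\ge2$. This proves (18) if $M$ contains no marked junction.

Otherwise let $u\in M$ be marked, and let $X$ be its cyclic chain. All bonds of $X$ are high. By the choice of marks, every unmarked three-port of $X$ belongs to $M$. There is at least one, say $u'$. If $M$ has a third element, the sum in (18) is at least $1+\frac12+\frac12$.

Suppose instead that $M=\{u,u'\}$. Then $X$ has exactly three three-ports, $u$, $u'$ and $z$, and the third bond at $z$ is high. This bond is not a bridge, so it begins a path outside $X$ that returns through the low side port of $u$ or $u'$. That path contains a further element of $M$, a contradiction. This proves (18).

A junction $v$ belongs to $M(\lambda)$ for a range of $\ln\lambda$ of length at most $\ln(1/\epsilon_v)$. Integrating (18) over $\ln\lambda$ therefore gives
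$$\prod_{v\ \rm weak}\epsilon_v^{\gamma_v}\le C\big(\min\hat A/\max\hat A\big)^2\le C'\epsilon^2 .$$
Summing (17) over the boxes, with $V\delta'<\delta$, proves (13).

*Proof of the lower bound.* Let the link containing $b$ have $m$ bonds and ideal ends $u,v$. Delete the link, and merge the two remaining bonds at each end. The new graph is connected, has no loops, and has $B-m-2$ bonds. By Section II, its secular surface has a good patch, of dimension $B-m-3$.

On this patch, split each merged phase so that $u$ and $v$ lie at nodes of the standing wave. Extended by zero, the wave is a mode of the original graph for all values of the $m$ link phases. This gives a smooth submanifold $Y\subset Z$ of dimension $B-3$ on which $A_b=0$.

Some point of $Y$ has a unique mode. To see this, vary $\theta_b$ alone and choose the eigenphases and eigenvectors of $U$ analytically. Apart from finitely many values of $\theta_b$, the modes are spanned by branches whose eigenphase is identically zero. The derivative of an eigenphase is proportional to the intensity on $b$, so these modes vanish on $b$, and hence on the whole link. They are then modes of the smaller graph, where the mode is unique.

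Near such a point, $Z$ is a smooth hypersurface, the measure (3) has a positive continuous density, and $A_b$ is Lipschitz. Since $Y$ has codimension 2 in $Z$, the set where $A_b<\epsilon$ has measure at least $c\epsilon^2$. ∎

We now apply Theorem 2 to the two statistics used in Ref. [6].

*Bond values.* A real Gaussian bond value has $\Pr(A<\epsilon)\asymp\epsilon$. Theorem 2 excludes this for every choice of generic bends and three-ports. A deficit of small bond values, of the kind seen in Ref. [6], is thus an exact property of the model. The exponent 2 is that of the complex Gaussian coefficient in the random wave model [7], and here it holds without any large-graph limit. The upper bound also holds for the dispersive law (8), since $\tau$ is bounded.

*Grid values.* When each bond is many wavelengths long, the intensity at a random point is $y=2A^2\cos^2\varphi$. Here $\varphi$ is uniform, and the bond is chosen in proportion to its length. Theorem 2 shows that $\langle A^{-1}\rangle$ is finite. Dominated convergence gives
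$$\Pr(y<x)=\frac2\pi\Big\langle\arcsin\min\Big(1,\frac{\sqrt{x/2}}{A}\Big)\Big\rangle\sim\frac{\sqrt{2x}}\pi\,\langle A^{-1}\rangle\qquad(x\to0).$$
The square-root behavior indicated in Ref. [6] is therefore exact. Its coefficient is determined by (6), and equals the Porter–Thomas coefficient only if $\langle A^{-1}\rangle=\sqrt\pi$.

## V. Conclusion

We have obtained the joint distribution of all eigenfunction amplitudes on a finite reciprocal graph directly from its junction scattering matrices. Amplitude histograms and inverse participation ratios become integrals of the explicit density (6), or of (8) when the graph is dispersive. For tetrahedral PC graphs and their larger relatives, this density proves that bond values cannot follow a real Gaussian law.

The results concern the single-mode network model with independent bond phases. On a perfect square lattice, the lengths of the straight segments obey integer relations around each face. A quantitative test therefore calls for independent phase trimming of the segments, for example through their rod radii. We have not evaluated the tetrahedral integrals numerically, and we make no claim about the spacing distribution.

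## Appendix A: Exceptional modes

We prove Lemma 1. Related genericity results for ideal junctions appear in Ref. [18]. All sets below are semialgebraic in $a$ and $e^{i\theta}$, and we use the usual rules for the dimensions of images and fibers [19].

At a generic junction, consider the homogeneous map $a\mapsto(a_e(S_va)_e)_e$ on $\mathbb C^{d_v}$. On $W_v$ it equals $(I_e)$. A nonzero root would make the principal minor on its support vanish. The map is therefore proper. Its fibers are compact complex affine algebraic sets, so they are finite.

At an ideal junction, the patterns solve $\sum_es_e\sqrt{A_e^2-\psi^2}=0$ with $s_e=\pm1$ and $\psi=f/\sqrt{d_v}$. The fiber has dimension at most one. If it is infinite, all $A_e$ are positive and one of these equations holds identically in $\psi$. Its Taylor coefficients give $\sum_es_eA_e^{1-2n}=0$ for all $n\ge0$. The ports can then be grouped in pairs of equal amplitude, and there are at least two pairs.

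Let $\mathcal M_E$ be the set of $(a_v)\in\prod_vW_v$ whose moduli match across all bonds and whose support is exactly the bond set $E$. Consider its part where $n\ge1$ given junctions have infinite fibers.

The pairings impose at least $2n$ equalities among the amplitudes. Each bond occurs in at most two of them, so the equalities form paths and cycles. Each cycle has one redundant equality and, in the absence of parallel bonds, at least three equalities in all. The rank is thus at least $4n/3$. This part of $\mathcal M_E$ has dimension at most $|E|-4n/3+n<|E|$.

On the rest of $\mathcal M_E$, the map to the amplitudes is finite-to-one, so the dimension is at most $|E|$. It is smaller in two cases.

1. If $E$ is not the set of all bonds, some junction has $j$ ports in $E$, with $0<j<d_v$. The vectors of $W_v$ supported on those ports form a space of dimension less than $j$. Otherwise they would span $\mathbb C^j$ and $S_v$ would be block diagonal. The $j$ amplitudes are therefore constrained.
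2. If $E$ contains all bonds and some $a_v$ is not regular, the amplitudes at $v$ form a critical value. By Sard's theorem they are again constrained.

In all these exceptional cases, the waves modulo scale form a set of dimension at most $|E|-2$. They determine the phases on $E$ and leave the other $B-|E|$ phases free. The corresponding set of $\theta$ has dimension at most $B-2$.

Finally, the fully supported waves modulo scale form a set of dimension at most $B-1$. A remaining point of $Z$ with several independent modes has a fiber of positive dimension in that set. Such points also form a set of dimension at most $B-2$. ∎

## Appendix B: Single-junction analysis

*The form (9).* For a two-port, take $w_1=w_2$ and $\alpha=|S_{11}/S_{12}|\ne0$, and adjust the port phases.

For a three-port, choose $u$ with $S_{ij}=u_iu_j$ for $i\ne j$, and write $S=uu^T-\operatorname{diag}(\zeta_ju_j/\bar u_j)$. Then
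$$(S^\dagger S)_{ij}=\bar u_iu_j\big(|u|^2-\bar\zeta_i-\zeta_j\big)+|\zeta_i|^2\delta_{ij}.$$
Unitarity forces $\zeta_j=e^{i\chi}$ for all $j$, and $|u|^2=2\cos\chi$. Removing the port phases gives (9), with $w_j=|u_j|/|u|$ and $\alpha=\tan\chi$.

*Proof of Lemma 2.* A vector of $W_v$ that vanishes at all ports but one has $f=0$, and then $g=0$. By compactness, the second largest amplitude is at least a constant times $|a|$. We rescale the box so that $|a|\asymp1$.

By (5), $|da|^2=|dA|^2+|K_v\,dA|^2$. Hence $2h_v$ is the density of the image of Lebesgue measure on $W_v$ under $a\mapsto A$. The Jacobian of this map is
$$j=C\,\frac{|J|}{\prod_eA_e},\qquad J=\alpha\prod_eg_e+f\sum_ew_e^3\prod_{e'\ne e}g_{e'} .$$
The number of patterns is bounded by Bézout's theorem. With $s=q-1<1$, it follows that
$$\int_{\rm box}h_v^q\prod_edt_e\le C\int\frac{j^{-s}\,da}{\prod_eA_e}, \tag{B1}$$
where the second integral is over the preimage of the box.

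We first show that $|J|^{-s}$ is locally integrable away from $a=0$.

* For a bend, $\alpha J=(g_1+g_2)^2/4+\alpha^2g_1g_2$, which is a nondegenerate quadratic form.
* For a three-port with $\alpha=0$, $J=fQ(g)$, with $Q$ quadratic on the plane $w\cdot g=0$. Eliminating $g_3$ shows that the discriminant of $Q$ is a nonzero multiple of $\prod_e(2w_e^2-1)=S_{11}S_{22}S_{33}\ne0$. Both $|f|^{-s}$ and $|Q|^{-s}$ are locally integrable, and they depend on separate variables.
* For a three-port with $\alpha\ne0$, use $g$ as coordinates. Where all $g_e\ne0$, we have $\alpha J/(g_1g_2g_3)=xy+\alpha^2$, with $x=\sum_ew_eg_e$ and $y=\sum_ew_e^3/g_e$. A critical zero would satisfy $y=xw_e^2/g_e^2$ and $xy=-\alpha^2$, which is impossible. On the plane $g_3=0$, $\alpha J=w_3^3g_1g_2(w_1g_1+w_2g_2)$ has only simple zeros away from the origin, and the other two planes are alike. So $J$ has no critical zero with $a\ne0$.

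This proves (a) when $\epsilon_v$ is bounded below.

For small $\epsilon_v$, use the coordinates $(f,g_3,g_2)$. Then $|f|,|g_3|\le C\epsilon_v$ and $|g_1|\asymp|g_2|\asymp1$. The derivative $\partial_fJ=w_3^3g_1g_2+O(\epsilon_v)$ is bounded away from zero, and $j\asymp|J|/\epsilon_v$. Thus $\int j^{-s}df\le C\epsilon_v$. The integral over $g_3$ supplies another factor $\epsilon_v$, while $\prod_eA_e\asymp\epsilon_v$. Equation (B1) now gives (a).

For (b), $2\int h_v\,dA_1$ is the density of the image of Lebesgue measure on this region under $a\mapsto(A_2,A_3)$. Here $|\partial A_2/\partial g_2|\ge1/2$, and $A_3$ is the radius in the $(w_3f,g_3)$ plane. That density is therefore at most $CA_3\le C'\epsilon_v$. Since $A_1\asymp1$, this proves the first bound in (b). Exchanging ports 1 and 2 proves the second. ∎

## References

[1] T. Kottos and U. Smilansky, Ann. Phys. **274**, 76 (1999).

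[2] G. Berkolaiko and S. Gnutzmann, arXiv:2604.12690.

[3] O. Hul *et al.*, Phys. Rev. E **69**, 056205 (2004).

[4] W. Zhang *et al.*, arXiv:2206.07873.

[5] H. Girin *et al.*, arXiv:2605.12538.

[6] S. Ma, T. M. Antonsen and S. M. Anlage, arXiv:2112.05306.

[7] L. Kaplan, Phys. Rev. E **64**, 036225 (2001).

[8] S. Gnutzmann, J. P. Keating and F. Piotet, Ann. Phys. **325**, 2595 (2010).

[9] J. P. Keating, J. Marklof and B. Winn, Commun. Math. Phys. **241**, 421 (2003).

[10] F. Barra and P. Gaspard, J. Stat. Phys. **101**, 283 (2000).

[11] G. Berkolaiko and B. Winn, Trans. Amer. Math. Soc. **362**, 6261 (2010).

[12] Y. Colin de Verdière, Ann. Henri Poincaré **16**, 347 (2015).

[13] M. Nietschmann, arXiv:2607.08496.

[14] H. Schanz and T. Kottos, Phys. Rev. Lett. **90**, 234101 (2003).

[15] S. Gnutzmann, H. Schanz and U. Smilansky, Phys. Rev. Lett. **110**, 094101 (2013).

[16] C. G. Montgomery, R. H. Dicke and E. M. Purcell, *Principles of Microwave Circuits* (McGraw-Hill, 1948).

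[17] G. Comte, J.-M. Lion and J.-P. Rolin, Illinois J. Math. **44**, 884 (2000).

[18] G. Berkolaiko and W. Liu, arXiv:1601.06225; L. Alon, arXiv:2203.16111.

[19] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998).
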